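# Exact statistics of extreme events in integrable turbulence on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time single-point statistics of integrable turbulence in the Ablowitz–Ladik lattice, the integrable discretization of the focusing nonlinear Schrödinger equation (fNLSE). Every moment of the intensity is expressed through finite determinants built from the spectral density of states. The result holds at any lattice spacing and any nonlinearity. It is proved from the equation of motion, without assuming random phases or resolution into a soliton gas. For spontaneous modulational instability we obtain the whole distribution in closed form: it is the heat kernel of the hyperbolic plane, and its rogue wave tail is log-normal. For partially coherent waves we prove that a limiting distribution exists. The known kurtosis doubling follows in the continuum limit in both scenarios, whereas the recently proposed factorial rule for higher moments fails for dilute pulse trains.

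---

Random waves governed by an integrable equation keep a memory of their initial state. The basic problem of integrable turbulence (IT) [1] is to turn this memory into a prediction of the long-time statistics. For the fNLSE, two scenarios have served as benchmarks. In the noise-induced modulational instability (MI) of a plane wave, simulations give an exponential probability density function (PDF) of the intensity $I$, with kurtosis $\kappa=\langle I^2\rangle/\langle I\rangle^2=2$ [2,3]. For slowly varying, or partially coherent, Gaussian waves they give a heavier tail and $\kappa=4$ [4].

Congy *et al.* [5] explained both values. Using the spectral theory of soliton gas (SG) [6–8], they expressed $\kappa$ through the density of states (DOS) and found $\kappa_\infty=2\kappa_0$; see [9] for a related approach. Congy and El [10] have since proposed the full PDF for slowly varying data, according to which $\langle I^k\rangle$ is multiplied by $k!$. Both [5] and [10] assume that the field turns into an SG with random phases. In addition, [10] takes the exponential law of MI from simulations and postulates that the PDF is linear in the DOS.

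The Ablowitz–Ladik (AL) lattice [11] extends the fNLSE by one parameter, the lattice spacing, and its extreme events are much stronger. Simulations of MI show an apparent power law [12], and tails that exceed the exponential law by orders of magnitude as the spacing grows [13]. We know of no derivation of these statistics.

In this Letter we solve the moment problem for the AL lattice and apply the solution to both scenarios. Our averaging over invariant tori descends from Whitham theory [14,15]. Determinant formulas for local averages have precedents in [16,17], and intensity statistics of the defocusing equation were computed in [18]. Complete proofs are given in the Appendix.

We consider the AL equation on a ring with an odd number $N\ge5$ of sites,

$$i\dot q_n+(1+|q_n|^2)(q_{n+1}+q_{n-1})-2q_n=0. \tag{1}$$

With $q_n=h\psi(nh,h^2t)$ it becomes $i\psi_t+\psi_{xx}+2|\psi|^2\psi=0$ as $h\to0$. Its monodromy matrix is

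$$M(w)=T_N\cdots T_1,\qquad T_n=\frac1{\sqrt{1+|q_n|^2}}\begin{pmatrix}w&q_n\\-w\bar q_n&1\end{pmatrix}. \tag{2}$$

For $0<|w|<1$ put $\alpha=\ln(1/|w|)$, and let $e^{N\gamma_N(w)}$ be the spectral radius of $w^{-N/2}M(w)$. The function $\gamma_N$ is conserved. Our only hypothesis concerns the initial data:

**(H)** The random vector $q(0)$ has a density on $\mathbb C^N$, and its entries are bounded uniformly in $N$. For almost every $w$, $\gamma_N(w)$ converges in probability to a nonrandom function $\gamma(w)$, which is continuous and positive for $0<|w|<1$.

We verify the condition on $\gamma_N$ for two classes of bounded data with a density:

- **(a)** Independent, identically distributed blocks of a fixed odd length. Their amplitudes and phase gradients are arbitrary.
- **(b)** Partially coherent waves. Here $\max_n|q_{n+1}-q_n|\to0$, and the empirical distribution of $|q_n|^2$ tends to a law $\mathcal P_0$ whose support contains $0$. Both limits are in probability.

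The DOS is the positive measure $f=\nabla^2\gamma/2\pi$ on the punctured disc. Let

$$\phi_j(w)=w^{-j}-\bar w^{\,j},\qquad G(w,w')=\ln\left|\frac{1-\bar w'w}{w-w'}\right|.$$

The equation

$$\frac\alpha2\,s_j(w)=\phi_j(w)+\int G(w,w')\,[s_j(w)-s_j(w')]\,df(w') \tag{3}$$

has a unique bounded solution on the support of $f$. It is the lattice form of the SG equation of state [6], and $s_j$ is the effective velocity under the $j$th complex flow of the hierarchy.

Write $I=|q_n|^2$ and $\langle\cdot\rangle_\infty=\lim_{N\to\infty}\lim_{t\to\infty}\mathbb E[\cdot]$. Let $P_\nu$ be the Legendre function. Our general result is the following.

*Under (H), for every $k\ge1$ and every site, the limits exist and*

$$\boxed{\ \langle P_k(1+2I)\rangle_\infty=\det_{1\le l,j\le k}\Big[\delta_{lj}+\frac1{2l}\int\bar\phi_l\,s_j\,df\Big].\ } \tag{4}$$

*The infinite-time average of a single realization converges in probability to the same value as $N\to\infty$.*

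Since $P_k$ has degree $k$, formula (4) gives all moments of $I$. The kurtosis needs only $k=1,2$. The gas need not be a bound state.

We first apply the theory to spontaneous MI. Let $q_n(0)=a+\varepsilon\xi_n$, where $a>0$ and the $\xi_n$ are bounded, independent complex variables with a common density. Put $\tau=\ln(1+a^2)$.

*As $t\to\infty$, then $N\to\infty$, then $\varepsilon\to0$, the law of $I$ converges, with all its moments, to*

$$\boxed{\ \mathcal P_\infty(I)=\frac{e^{-\tau/4}}{\sqrt{2\pi\tau^3}}\int_{\operatorname{arccosh}(1+2I)}^\infty\frac{x\,e^{-x^2/4\tau}\,dx}{\sqrt{\cosh x-1-2I}}.\ } \tag{5}$$

Precisely, for every continuous $\Phi$ of polynomial growth,

$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\Big|\lim_{t\to\infty}\mathbb E\,\Phi(I)-\int\Phi\,\mathcal P_\infty\,dI\Big|=0 .$$

Formula (5) is the heat kernel of the hyperbolic plane at time $\tau$ [19], a law also met in disordered waveguides [20]. Its Legendre moments are $(1+a^2)^{k(k+1)}$, which gives

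$$\langle I\rangle_\infty=a^2+\frac{a^4}2,\qquad \kappa_\infty=2+\frac43a^2+\frac23a^4. \tag{6}$$

For a unit fNLSE plane wave $a=h$. As $h\to0$, the law of $I/a^2$ becomes exponential and we recover $\kappa_\infty=2$. At any fixed $a$, however, Laplace's method gives

$$\mathcal P_\infty(I)\sim\frac{\sqrt{2\ln4I}}{\tau}\exp\Big[-\frac{(\ln4I+\tau)^2}{4\tau}\Big],\qquad I\to\infty. \tag{7}$$

The tail is thus log-normal at every nonzero spacing. This agrees qualitatively with the crossover reported in [13].

We now turn to partially coherent waves. *For class (b), the long-time law of $I$ converges as $N\to\infty$, and it is determined by the quadrature (S15).* Suppose further that $|q_n(0)|\le h$ and that the law of $I/h^2$ under $\mathcal P_0$ is fixed and not concentrated at $0$. Then

$$\kappa_\infty=2\kappa_0+O(h^2). \tag{8}$$

This derives the doubling of [5] from the lattice dynamics, with an error bound.

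Higher moments have no universal multiplier. Suppose the pulses occupy a fraction $\delta$ of the ring, so that $\mathcal P_0=(1-\delta)\delta_0+\delta\,\mathcal P_1$, with the law of $I/h^2$ under $\mathcal P_1$ fixed. Then

$$\frac{\langle I^3\rangle_\infty}{\langle I^3\rangle_0}=\frac{16}3+O(\delta+h^2), \tag{9}$$

instead of the value $6$ predicted in [10]. The formula of [10] is therefore not the general law in our order of limits, although it may describe earlier times.

In summary, the map from the DOS to the statistics of IT extends from the kurtosis to all moments, and in the two benchmark scenarios to the whole distribution. The proofs concern bounded data on the lattice. The fNLSE is reached by taking $h\to0$ last, and we do not prove that this limit commutes with the others. For general data satisfying (H), we do not claim that the moments determine the law.

---

# Appendix for: Exact statistics of extreme events in integrable turbulence on a lattice

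## I. Commuting flows and relaxation

### A. Spectral curve

Write $\Delta(w)=\operatorname{tr}M=\sum_{j=0}^Nc_jw^j$ and $w^*=1/\bar w$. Since $\det T_n=w$ and $T_n(w^*)^\dagger=T_n(w)^{-1}$, we have $c_{N-j}=\bar c_j$, and $|\Delta|\le2$ on the unit circle. Expanding the product gives

$$c_0=\prod_n(1+|q_n|^2)^{-1/2},\qquad \frac{c_j}{c_0}=-\sum_n\bar q_{n+j}q_n+O(q^4)\quad(0<j<N), \tag{S1}$$

with no remainder for $j=1$. Equation (1) is $\dot q=\{q,H\}$, where $H=4\ln c_0-2\operatorname{Re}(c_1/c_0)$ and $\{q_n,\bar q_m\}=i(1+|q_n|^2)\delta_{nm}$.

Call $q$ *regular* if $\Delta^2-4w^N$ has only simple zeros. None of these lies on the unit circle, where $w^{-N}(\Delta^2-4w^N)=|\Delta|^2-4\le0$. A state with one nonzero site has $\Delta=c_0(w^N+1)$ and is regular. By analyticity, almost every $q$ is regular.

On the curve $y^2=\Delta^2-4w^N$ set

$$L=2M-\Delta,\qquad S=L/y,\qquad S^2=1.$$

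We denote a point of the curve by its coordinate $w$, the sheet being understood. The reflection $(w,y)\mapsto(w^*,-\bar y/\bar w^N)$ fixes the points over the unit circle, and $S(w^*)=S(w)^\dagger$. Write $A\cdot B=\frac12\operatorname{tr}AB$. From (2),

$$S(0)=\pm\begin{pmatrix}-1&2q_N\\0&1\end{pmatrix},\qquad S(0)\cdot S(0)^\dagger=1+2|q_N|^2. \tag{S2}$$

Cyclic relabelling preserves $\Delta$, so it suffices to treat the site $N$.

We use the following fact twice.

**(C)** For regular $q$, a traceless rational matrix $Y(\mu)$ vanishes if it commutes with $L(\mu)$, is bounded at infinity, and has fewer than $N$ poles counted with multiplicity.

Indeed, $L$ has no zeros, so $Y$ is a scalar rational function times $L$. That function has fewer than $N$ poles and a zero of order at least $N$ at infinity.

### B. Lax equations

Comparison of entries gives the standard relation [21]

$$\{T_n(\lambda)\overset\otimes,T_n(\mu)\}=[\mathsf r,T_n(\lambda)\otimes T_n(\mu)],\qquad \mathsf r=\frac i2\Big(\frac{\lambda+\mu}{\lambda-\mu}\Pi-E_{12}\otimes E_{21}+E_{21}\otimes E_{12}\Big),$$

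where $\Pi$ exchanges the two factors. The same relation then holds for $M$. Taking traces shows that the $c_j$ are in involution.

Define $\partial_0=\frac4{ic_0}\{c_0,\cdot\}$. For $\lambda$ away from $0$, $\infty$ and the branch points, define $\partial_\lambda=\frac2{i\lambda y}\{\Delta(\lambda),\cdot\}$. The symbol $\partial$ always denotes one of these vector fields. A partial trace gives $\partial L(\mu)=[A(\mu),L(\mu)]$, with

$$A_0=\sigma_3,\qquad A_\lambda(\mu)=\frac{S(\lambda)}{\lambda-\mu}+C_\lambda. \tag{S3}$$

Here $C_\lambda$ is traceless and independent of $\mu$.

By (C), the fields $\partial_0,\partial_{\lambda_1},\dots,\partial_{\lambda_{N-1}}$ are independent for distinct $\lambda_l$. The level sets of $\Delta$ are compact by (S1). Each regular level set is therefore a finite union of Liouville $N$-tori, on which these fields are constant.

For two of the fields, the matrix $\partial\tilde A-\tilde\partial A-[A,\tilde A]$ commutes with $L$ and has at most two poles. By (C),

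$$\partial\tilde A-\tilde\partial A=[A,\tilde A]. \tag{S4}$$

### C. Relaxation

Let $\omega(J)$ be the frequencies of (1) in local action variables. A function of $I$ contains only Fourier modes $m\in\mathbb Z^N$ that are invariant under the rotation $q\mapsto e^{i\varphi}q$. We show that for such $m\ne0$ the function $m\cdot\omega$ is nowhere locally constant.

The polynomials with $c_{N-j}=\bar c_j$, $c_0>0$ and $|\Delta|<2$ on the circle form a convex open subset of $\mathbb R^N$. A multiple zero of $\Delta^2-4w^N$ at a given point of the punctured disc imposes four real affine conditions on $\Delta$, up to a choice of sign. They are independent for $N\ge5$, by Hermite interpolation at the point and its reflection. The nonregular polynomials thus have codimension at least two, and the regular ones form a connected set.

Over this set $q\mapsto\Delta$ is a proper submersion. Every torus can therefore be continued to one with $c_0$ close to $1$, that is, with small $q$. Local constancy of $m\cdot\omega$ would persist by analyticity, so it suffices to exclude it near $q=0$.

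The variables $v_n=q_n\sqrt{\ln(1+|q_n|^2)}/|q_n|$ are canonical. By (S1), the quadratic parts of the integrals span the squared moduli of the Fourier amplitudes of $v$. Vey's theorem [22] then provides analytic Birkhoff coordinates in which all the integrals depend only on the actions. The quartic part of $H$ is

$$\tfrac14\sum_n(|v_n|^2+|v_{n+1}|^2)(v_{n+1}\bar v_n+\text{c.c.}).$$

Averaging it over the Fourier phases gives, with $k_l=2\pi l/N$,

$$\frac{\partial^2H}{\partial J_l\,\partial J_j}\Big|_{J=0}=\frac2N(\cos k_l+\cos k_j-\delta_{lj}\cos k_l).$$

Rotation invariance means $\sum m_j=0$. If $m\cdot\omega$ were constant, we would have $m_l\cos k_l=\sum_jm_j\cos k_j$ for every $l$. Summing over $l$ shows that both sides vanish. Since $N$ is odd, $\cos k_l\ne0$, and so $m=0$.

Hence $m\cdot\omega$ and its gradient are nonzero almost everywhere. The first property makes time averages of continuous functions of $I$ equal to torus averages. The second, with the Riemann–Lebesgue lemma, shows that for any initial density their expectations converge as $t\to\infty$ to the expected torus averages.

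From now on $\langle\cdot\rangle$ without a subscript is the average over one regular torus.

## II. Averages over a torus

### A. Closed forms

Call a family of functions $\beta(\partial)$ on the torus *closed* if $\partial\beta(\tilde\partial)=\tilde\partial\beta(\partial)$ for all our fields. For closed $\beta_0,\dots,\beta_k$ and any fields $\partial^{(0)},\dots,\partial^{(k)}$,

$$\big\langle\det[\beta_j(\partial^{(l)})]\big\rangle=\det\big[\langle\beta_j(\partial^{(l)})\rangle\big]. \tag{S5}$$

To see this, expand each column in a Fourier series. By closedness, its coefficient at $m\ne0$ is proportional to the vector of frequencies of the mode $m$, which is linear in $m$. Columns whose nonzero modes sum to zero are therefore linearly dependent. Only the zero modes contribute.

Let $\psi(\mu)$ be a nowhere vanishing eigenvector on the torus, $S(\mu)\psi=\psi$, locally holomorphic in $\mu$. It exists at $\mu=0$ by (S2), and at all other nonbranch points by homotopy. The Lax equation gives $\partial\psi=(A-\theta)\psi$ with a scalar $\theta(\partial)$, and $\theta$ is closed by (S4).

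Let $\chi$ be the left eigenvector with $\chi\psi=1$, and let a prime denote $d/d\mu$. Then $\partial(\chi\psi')=\chi A'\psi-\theta'$. Since $\psi\chi=(1+S)/2$, averaging gives

$$\langle\theta(\partial_0)\rangle'=0,\qquad \langle\theta(\partial_\lambda)\rangle'=K(\lambda,\mu):=\frac{\langle S(\lambda)\cdot S(\mu)\rangle}{(\lambda-\mu)^2}. \tag{S6}$$

Let $\Sigma$ be the part of the curve over $|w|\le1$. It is connected. A *symmetric path* consists of a path in $\Sigma$ from a branch point to the unit circle, followed by its mirror image. We claim that for every such path $\Gamma$ avoiding the poles,

$$\int_\Gamma K(\lambda,\mu)\,d\mu=0. \tag{S7}$$

The row $\psi(\mu)^\dagger$ is a left eigenvector of $S(\mu^*)$. Hence $\partial_\lambda\psi^\dagger=-\psi^\dagger(A_\lambda(\mu^*)-\tilde\theta)$, where $\tilde\theta$ obeys (S6) at $\mu^*$. Averaging $\partial_\lambda\ln(\psi^\dagger\psi)$ gives

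$$V(\mu):=\langle\theta-\tilde\theta\rangle=\Big\langle\frac{\psi^\dagger[A_\lambda(\mu)-A_\lambda(\mu^*)]\psi}{\psi^\dagger\psi}\Big\rangle .$$

Thus $V$ is single-valued and vanishes over the circle. Its differential $K(\lambda,\mu)d\mu-K(\lambda,\mu^*)d\mu^*$ is regular at the branch points and odd under exchange of sheets. So $V$ is odd and vanishes at the branch points, which proves (S7). By symmetry of $K$, the same holds in its first variable.

### B. A Legendre identity

Put $\ell=(1,-z)$, $\mathsf v=(z,1)^T$ and $b(\mu)=\ell S(\mu)\mathsf v$. Fix $|z|$ larger than the maximum of $|q_N|$ on the torus. By (S2), for $\mu$ near $0$ the polynomial $b(\mu)$ has exactly one root inside this circle and none on it.

Normalize the eigenvectors of $S(\mu)$ with eigenvalues $\pm1$ by $\ell\psi_\pm=1$. Then $\theta_\pm=\ell A\psi_\pm$ and $\psi_+-\psi_-=2\mathsf v/b(\mu)$. Consequently

$$\beta_\mu=\frac{\theta_+-\theta_-}2=\frac{\ell A(\mu)\mathsf v}{b(\mu)}$$

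is closed, and its mean obeys (S6).

Apply (S5) to the columns $\beta_{\mu_0},\dots,\beta_{\mu_k}$ and the rows $\partial_0,\partial_{\lambda_1},\dots,\partial_{\lambda_k}$. The first row removes the terms $C_\lambda$ of (S3). What remains is a Cauchy determinant:

$$\det[\beta_{\mu_j}(\partial^{(l)})]=\pm2z\,\frac{\prod_lb(\lambda_l)}{\prod_jb(\mu_j)}\;\frac{\prod_{l<j}(\lambda_l-\lambda_j)\prod_{l<j}(\mu_l-\mu_j)}{\prod_{l,j}(\lambda_l-\mu_j)} .$$

Set $\lambda_k=w$. In the matrix of averages the first row is constant. Subtracting the first column from the others shows that its determinant is a combination of the functions $\int_{\mu_0}^{\mu_j}K(w,\mu)\,d\mu$, with coefficients independent of $w$. By (S7), its integral in $w$ along $\Gamma$ vanishes.

Cancel the numerical factors that do not depend on $w$. Then let all $\mu_j\to\mu$ and $\lambda_1,\dots,\lambda_{k-1}\to\lambda$. We obtain

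$$\int_\Gamma\frac{(w-\lambda)^{k-1}}{(w-\mu)^{k+1}}\Big\langle2z\,\frac{b(\lambda)^{k-1}b(w)}{b(\mu)^{k+1}}\Big\rangle dw=0. \tag{S8}$$

We now average over $\arg z$. For traceless $B$,

$$\oint\frac{dz}{\pi i}\,\frac{(\ell B\mathsf v)^k}{(\ell S\mathsf v)^{k+1}}=\pm(B\cdot B)^{k/2}P_k\Big(\frac{B\cdot S}{\sqrt{B\cdot B}}\Big),$$

where the sign depends only on which root is enclosed. Indeed, the residue is invariant under simultaneous conjugation of $B$ and $S$, and for diagonal $S$ this is Laplace's integral for $P_k$.

Differentiate this formula at $B=S(\lambda)$ in the direction $S(w)$, and use $xP_k'-kP_k=P_{k-1}'$. Then (S8) becomes

$$\int_\Gamma\frac{(w-\lambda)^{k-1}}{(w-\mu)^{k+1}}\big\langle S(w)\cdot[P_k'(x)S(\mu)-P_{k-1}'(x)S(\lambda)]\big\rangle\,dw=0, \tag{S9}$$

where $x=S(\lambda)\cdot S(\mu)$. If $\Gamma$ projects to a simple arc, analytic continuation extends (S9) to every nonbranch point $\mu$ off that arc. Changing the sheet of $\mu$ only multiplies the integrand by $(-1)^k$.

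Take a nonbranch point over $p\in(-1,0]$ and define

$$\zeta=\frac{w-p}{1-pw},\qquad X=S(p)\cdot S(p)^\dagger\ge1,\qquad F_\nu(p)=\langle P_\nu(X)\rangle,$$

$$Q_\nu(w)=\big\langle S(w)\cdot[P_\nu'(X)S(p)-P_{\nu-1}'(X)S(p)^\dagger]\big\rangle .$$

By (S2), $F_\nu(0)=\langle P_\nu(1+2I)\rangle$. Choose $\mu=p$ and $\lambda=p^*$ in (S9), as a limit if $p=0$. For every symmetric path that is radial in $\zeta$, we get

$$\int_\Gamma\zeta^{-\nu-1}Q_\nu\,d\zeta=0 \tag{S10}$$

for $\nu=1,2,\dots$

This identity holds for all complex $\nu$. After removal of the constant factor $e^{-i\nu\arg\zeta}$, the integral is entire in $\nu$. It is bounded by $C(1+|\nu|)^2e^{C|\operatorname{Re}\nu|}$, by Laplace's integral and the relation

$$(x^2-1)P_\nu'(x)=\nu(\nu+1)\int_1^xP_\nu. \tag{S11}$$

By Carlson's theorem, such a function vanishes identically if it vanishes at the positive integers.

### C. Harmonic functions

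For $\nu>0$ define on $\Sigma$

$$U_\nu(w)=\frac1{F_{\nu-1}}\int_w^{w^*}\zeta^{-\nu-1}Q_\nu\,d\zeta ,$$

integrating radially in $\zeta$. If the ray meets a branch point, the part between that point and its mirror image contributes nothing, by (S10). Hence $U_\nu$ is harmonic across all rays and at the branch points. It is odd under exchange of sheets, vanishes over the circle, and is multiplied by $e^{-2\pi i\nu}$ around $p$.

The Legendre recurrences give $Q_\nu(p)=\nu F_{\nu-1}$ and $Q_\nu(p^*)=\nu F_\nu$. Therefore, near $p$,

$$U_\nu=\zeta^{-\nu}(1+d_\nu\zeta+\cdots)-\frac{F_\nu}{F_{\nu-1}}\,\bar\zeta^{\,\nu}(1+\cdots), \tag{S12}$$

with power series in $\zeta$ and $\bar\zeta$ respectively. No logarithm occurs for integer $\nu$, because $U_\nu$ is then single-valued.

Since $S\cdot S'=0$, we have $2\operatorname{Re}(dQ_\nu/d\zeta)=-(1-p^2)\,dF_{\nu-1}/dp$ at $\zeta=0$. Thus, for $0<\nu<1$,

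$$\frac{d\ln F_{\nu-1}}{dp}=\frac{2(1-\nu)\operatorname{Re}d_\nu}{1-p^2}. \tag{S13}$$

Now let $p=0$. Triangular combinations of $U_1,U_2,\dots$ give odd harmonic functions with expansions

$$u_j=w^{-j}+(\text{holomorphic})-\sum_{l\ge1}B_{lj}\bar w^{\,l}.$$

Write $U_k=\sum_{j\le k}x_ju_j$, where $x_k=1$. By (S12), $\sum_jB_{lj}x_j$ vanishes for $l<k$ and equals $F_k/F_{k-1}$ for $l=k$. Cramer's rule and induction give the exact formula

$$\langle P_k(1+2I)\rangle=\det[B_{lj}]_{l,j\le k}. \tag{S14}$$

## III. Thermodynamic limit

### A. Convergence of the harmonic functions

We have $\gamma_N=|\hat\gamma_N|$, where $\hat\gamma_N=N^{-1}\ln|(\Delta+y)/2|+\alpha/2$ is odd and harmonic on $\Sigma$ away from $w=0$. So $\gamma_N$ is subharmonic and vanishes at the branch points. Since $\|T_n\|\le1$, we also have $\gamma_N\le\alpha/2$.

For bounded data, $\gamma_N>0$ on a fixed disc around $0$. Indeed, for small $w$ the Möbius maps $z\mapsto(wz+q_n)/(1-w\bar q_nz)$ all send one large disc strictly into itself.

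Suppose $\gamma_N>0$ on $D=\{|\zeta|\le r\}$ for all large $N$. Let $u^N$ be one of the functions $u_j$, or $U_\nu$ with $0<\nu\le1$. We normalize and evaluate it on the sheet where $\hat\gamma_N>0$. By (H), after passing to subsequences we may assume that, almost surely, $\gamma_N\to\gamma$ almost everywhere.

*Uniform bound.* Let $\mathcal M(r)$ be the maximum of $|u^N|$ on $|\zeta|=r$. The difference between $u^N$ and its singular term has bounded subharmonic modulus in $D$. Hence $\mathcal M(r/2)\le\mathcal M(r)+C$. Also $|u^N|$ is subharmonic away from $p$ and zero on the circle, so

$$|u^N|\le\mathcal M(r/2)\,\frac{\ln|\zeta|}{\ln(r/2)},\qquad |\zeta|\ge r/2 .$$

Together these give $|u^N|\le C\ln(1/|\zeta|)$ for $|\zeta|\ge r/2$. The constant depends only on $r$ and the order of the singularity. In particular, all the averages (S14) are bounded uniformly in $N$ and in the data.

*Limit equation.* Since $u^N$ and $\hat\gamma_N$ are both odd and harmonic, the identity

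$$\nabla^2(u^N\gamma_N)=2\nabla\cdot(u^N\nabla\gamma_N)$$

descends from $\Sigma$ to the disc, in the weak sense away from $0$ and $p$. Caccioppoli's inequality on $\Sigma$ bounds $\gamma_N$ and $u^N\gamma_N$ in $H^1_{\rm loc}$, uniformly in $N$. Along a subsequence, $u^N\gamma_N$ therefore converges almost everywhere. Since $\gamma>0$, $u^N$ converges almost everywhere and locally boundedly to some $u$.

Passing to the limit, $s=u/\gamma$ lies in $H^1_{\rm loc}$ and solves $\nabla\cdot(\gamma^2\nabla s)=0$. It is continuous by the De Giorgi–Nash theorem. Testing this equation with $\varphi/\gamma$, for smooth compactly supported $\varphi$, gives

$$\nabla^2u=2\pi\,\frac u\gamma\,f .$$

*Uniqueness.* A real continuous solution of this equation is subharmonic where it is positive, and $\gamma$ is itself a solution. Hence $(|u|-C\gamma)_+$ is subharmonic for $C\ge0$. The maximum principle gives

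$$|u|\le\gamma\,\max_{\partial D}(|u|/\gamma)\quad\text{outside }D .$$

Likewise, the difference of two solutions with the same singular term and zero boundary values has subharmonic modulus, and so vanishes. The limit is therefore unique and nonrandom. Since the functions are harmonic in $D\setminus\{p\}$, their coefficients $B_{lj}$ and $d_\nu$ converge in probability.

*Derivation of (3) and (4).* The functions $s_j=u_j/\gamma$, formed from the limits, are bounded on the support of $f$. The Riesz representation gives

$$\gamma=\frac\alpha2-\int G\,df,\qquad u_j=\phi_j-\int G\,s_j\,df .$$

These two relations give (3). Any bounded solution of (3) defines such a $u_j$, so that solution is unique. The coefficient of $\bar w^{\,l}$ in $G(w,w')$ at $w=0$ is $\bar\phi_l(w')/2l$. Thus

$$B_{lj}\to\delta_{lj}+\frac1{2l}\int\bar\phi_ls_j\,df .$$

With (S14), Section I C and bounded convergence, this proves (4).

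### B. Verification of (H)

*Class (a).* Consider bounded, independent, identically distributed matrices in $SL_2(\mathbb C)$ whose support preserves no probability measure on $\mathbb{CP}^1$. Their Lyapunov exponent is positive [23] and continuous under uniformly small perturbations [24]. The spectral radius of their product grows almost surely at the same rate [25].

It remains to exclude an invariant measure for the normalized block matrices. If one existed, they would preserve a positive Hermitian form or a set of at most two points. This is an analytic condition holding on a set of blocks of positive measure, so it would hold for all blocks. But blocks with at most their last site nonzero generate a group containing $SU(2)$ and a diagonal matrix with eigenvalues of unequal modulus. This is a contradiction.

*Class (b).* For a constant state of modulus $a$, the exponent is

$$\gamma_a=|\operatorname{Im}\vartheta|,\qquad \cos\vartheta=\frac{w^{1/2}+w^{-1/2}}{2\sqrt{1+a^2}} .$$

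In the open disc it vanishes exactly on the slit $[r_a,1)$, where $r_a=(\sqrt{1+a^2}-a)^2$.

Let $|q_n|\le a_1$, and fix a compact subset of the disc that avoids $[r_{a_1},1)$. On it the eigenvalues of each $T_n$ have uniformly different moduli. If $\max|q_{n+1}-q_n|$ is small, $T_n$ maps a thin cone around its dominant eigenvector strictly into the corresponding cone of $T_{n+1}$. It follows that $\gamma_N>0$ there. Moreover, $\gamma_N-N^{-1}\sum_n\gamma_{|q_n|}$ tends to zero with $\max|q_{n+1}-q_n|$, uniformly in $N$.

For class (b) this gives $\gamma=\int\gamma_{\sqrt I}\,d\mathcal P_0$. It is continuous, and it is positive because $0$ belongs to the support of $\mathcal P_0$.

## IV. Distribution of the intensity

A law with a log-normal tail need not be determined by its moments. We therefore use $F_{\nu-1}$ with $0<\nu<1$.

By (S11), $0\le1-P_{\nu-1}(x)\le(x-1)/8$ for $x\ge1$. Suppose $D$ has radius $r\ge1/2$. The uniform bound shows that $U_1-(\zeta^{-1}-\bar\zeta)$ is $O(1-r)$ on $\partial D$. This function is harmonic in $D$, and its coefficient of $\bar\zeta$ is $1-F_1$. Therefore

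$$0\le1-F_{\nu-1}(p)\le C(1-r).$$

In the variable $\zeta$, any slit $[r_a,1)$ shrinks to a boundary point as $p\to-1$. By the cone argument we may then take $r\to1$. This fixes the constant of integration in (S13). For class (b) we obtain

$$\ln\langle P_{\nu-1}(1+2I)\rangle_\infty=2(1-\nu)\int_{-1}^0\frac{\operatorname{Re}d_\nu(p)}{1-p^2}\,dp. \tag{S15}$$

Here $d_\nu(p)$ is the coefficient in (S12) of the unique limit solution of Section III A.

The laws of $I$ have uniformly bounded moments of every order, so they are tight. The function $P_{\nu-1}(1+2I)$ is analytic in $\nu$ and bounded by $1$ in the strip $0<\operatorname{Re}\nu<1$. Hence (S15) fixes its mean on the line $\operatorname{Re}\nu=1/2$ for every limit law. That mean is the spherical transform of a radial probability measure on the hyperbolic plane, with $1+2I$ the hyperbolic cosine of the distance. This transform determines the measure [26]. The laws for class (b) therefore converge.

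For MI the data belong to class (a), and the cone argument also applies when $\varepsilon$ is small. Let $\Omega$ be the unit disc with $[r_a,1)$ removed. As $\varepsilon\to0$, the solutions $u$ are harmonic on sets exhausting $\Omega\setminus\{p\}$, and $\gamma\to\gamma_a$ in $\Omega\setminus\{0\}$. The bound $|u|\le C\gamma$ is uniform in $\varepsilon$. Every limit of these solutions thus vanishes on $\partial\Omega$.

In the variable $\zeta$ the slit is $[R,1)$, with $R=(r_a-p)/(1-pr_a)$. The conformal map $g$ of $\Omega$ onto the disc is given by

$$\frac g{(1+g)^2}=\frac{\Lambda\zeta}{(1+\zeta)^2},\qquad \Lambda=\frac{(1+R)^2}{4R},$$

so that $g=\Lambda\zeta\,[1+2(\Lambda-1)\zeta+\cdots]$. By the maximum principle the limit solution is $\Lambda^\nu(g^{-\nu}-\bar g^{\,\nu})$. Consequently $d_\nu\to-2\nu(\Lambda-1)$.

Direct differentiation gives $d\ln\Lambda/dp=4(\Lambda-1)/(1-p^2)$. The right side of (S13) therefore tends to $\nu(\nu-1)\,d\ln\Lambda/dp$, boundedly on each interval $[p_0,0]$ with $p_0>-1$. Also $\Lambda=1+a^2$ at $p=0$, and $\Lambda\to1$ as $p\to-1$. Integrating and letting $p_0\to-1$, we find

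$$F_{\nu-1}(0)\to(1+a^2)^{\nu(\nu-1)}=e^{\tau\nu(\nu-1)}$$

in probability, as $N\to\infty$ and then $\varepsilon\to0$.

The radial function $P_{\nu-1}$ is an eigenfunction of the hyperbolic Laplacian with eigenvalue $\nu(\nu-1)$. The limit is thus the spherical transform of the heat kernel at time $\tau$, and the uniqueness argument above identifies the law. McKean's formula [19], with area element $4\pi\,dI$, gives (5). The uniform moment bounds give convergence for test functions of polynomial growth.

## V. Partially coherent wave in the continuum limit

Let $|q_n(0)|\le h$ in class (b). The DOS lies on the real interval $0<\alpha\le2h$, where $\phi_j=2\sinh j\alpha$. For a constant state of modulus $a$, the formula for $\gamma_a$ gives $df=d\vartheta/\pi$ with $\cosh(\alpha/2)=\sqrt{1+a^2}\cos\vartheta$. Hence $\alpha^2=4(\vartheta_0^2-\vartheta^2)(1+O(a^2))$ for $0\le\vartheta\le\vartheta_0=\arctan a$.

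Write $\overline{\alpha^k}=\int\alpha^kdf$. Averaging over $\mathcal P_0$ gives, with relative errors $O(h^2)$,

$$\overline\alpha=\tfrac12\langle I\rangle_0,\qquad \overline{\alpha^3}=\tfrac32\langle I^2\rangle_0,\qquad \overline{\alpha^5}=5\langle I^3\rangle_0. \tag{S16}$$

Put $\chi_m(\alpha)=\sinh\alpha\,(2\cosh\alpha-2)^m$ for $m=0,1,2$. Then

$$\sinh\alpha=\chi_0,\qquad \sinh2\alpha=2\chi_0+\chi_1,\qquad \sinh3\alpha=3\chi_0+4\chi_1+\chi_2 .$$

Let $\sigma_m$ solve (3) with source $\chi_m$. We first show that $\sigma_m=O(h^{2m})$. Consider

$$u=\operatorname{Re}\chi_m(-\ln w)-\int G\sigma_m\,df$$

in the part of the disc where $|\ln w|\le C_1h$. It vanishes on the unit circle and equals $\gamma\sigma_m$ on the support of $f$. We have $G\le2\alpha\alpha'/|w-w'|^2$ and $\overline\alpha=O(h^2)$. For a large fixed $C_1$, it follows that $\int G\,df\le\alpha/8$ on the arc $|\ln w|=C_1h$. On that arc, therefore,

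$$|u|/\gamma\le Ch^{2m}+\tfrac13\sup|\sigma_m| .$$

The maximum principle of Section III A bounds $\sup|\sigma_m|$ by the same quantity, which proves the estimate.

The matrix $\mathcal E_{lm}=\int\chi_l\sigma_m\,df$ is symmetric because $G$ is, and $\mathcal E_{lm}=O(\overline\alpha\,h^{2l+2m})$. Integrating (3) against $f$ gives $\int\alpha\sigma_m\,df=2\int\chi_m\,df$. Hence

$$\mathcal E_{0m}=2\,\overline{\alpha^{2m+1}}+O(\overline\alpha\,h^{2m+2}). \tag{S17}$$

All minors of $\mathcal E$ of size at least two are $O(\overline\alpha\,h^6)$. To this accuracy, the determinants (4) with $k\le3$ equal one plus the trace of the integral term. At the argument $1+2I$,

$$P_1-P_0=2I,\qquad P_2-P_1=4I+6I^2,\qquad P_3-P_2=6I+24I^2+20I^3 .$$

Solving these three relations gives, up to $O(\overline\alpha\,h^6)$,

$$\langle I\rangle_\infty=\mathcal E_{00},\qquad \langle I^2\rangle_\infty=\tfrac23\mathcal E_{01}+\tfrac16\mathcal E_{11},\qquad \langle I^3\rangle_\infty=\tfrac13\mathcal E_{11}+\tfrac15\mathcal E_{02}.$$

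By (S16) and (S17), $\langle I\rangle_\infty=\langle I\rangle_0+O(h^4)$ and $\langle I^2\rangle_\infty=2\langle I^2\rangle_0+O(h^6)$. This proves (8).

For the dilute train, $f$ is $\delta$ times the DOS of $\mathcal P_1$, so $\int G\,df\le\delta\alpha/2$. Equation (3) then gives $\sigma_1=2\chi_1/\alpha+O(\delta h^2)$. With relative error $O(\delta+h^2)$, we obtain $\mathcal E_{11}=2\,\overline{\alpha^5}$ and

$$\langle I^3\rangle_\infty=\Big(\frac23+\frac25\Big)\overline{\alpha^5}=\frac{16}3\langle I^3\rangle_0 .$$

This proves (9).
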